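\documentclass[reqno,11pt]{amsart}
\usepackage{latexsym,amssymb,amsfonts,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[An elementary proof of Strichartz estimates]{An elementary proof of the Strichartz estimates for the sublaplacian on complex spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the Strichartz estimates of Casarino and Peloso for the Schr\"odinger equation associated with the sublaplacian on the sphere $S^{2n+1}\subset\mathbf C^{n+1}$. It rests on an $L^4$ bound, obtained by averaging over the circle action and counting sums of two squares. No dispersive estimate, kernel asymptotics or Littlewood--Paley theory is needed. For $n=1$ the same argument requires less regularity than the original one.
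\end{abstract}

\section{Introduction and statement of the main results}

Strichartz estimates are usually deduced from the pointwise decay of a propagator. For sublaplacians this route is difficult, because part of the spectrum does not disperse at all, as was shown by Bahouri, G\'erard and Xu \cite{BGX} on the Heisenberg group; see also \cite{GG}. On the complex sphere, Casarino and Peloso \cite{CP} nevertheless obtained Strichartz estimates that improve on the Sobolev embedding in a large region of the spectrum. The purpose of this paper is to prove their theorem by elementary means.

Let $n\ge1$ and let $S^{2n+1}$ be the unit sphere of $\mathbf C^{n+1}$, whose homogeneous dimension is $Q:=2n+2$. The sublaplacian is
$$
\mathcal L:=-\sum_{1\le j<k\le n+1}\big(M_{jk}\overline M_{jk}+\overline M_{jk}M_{jk}\big)\,,
\qquad M_{jk}:=\bar z_j\partial_{z_k}-\bar z_k\partial_{z_j}\,,
$$
and we study the solution $v(t)=e^{it\mathcal L}v_0$ of
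\begin{equation}\label{schreq}
i\partial_tv+\mathcal Lv=0\,,\qquad v(0)=v_0\in L^2(S^{2n+1})\,.
\end{equation}

For $\alpha=(\ell,\ell')\in\mathbf N^2$, where $\mathbf N=\{0,1,2,\dots\}$, let $\mathcal H^\alpha$ be the space of spherical harmonics of bidegree $(\ell,\ell')$. Then $L^2(S^{2n+1})$ is the orthogonal sum of the $\mathcal H^\alpha$, and $\mathcal L$ acts on $\mathcal H^\alpha$ as multiplication by
$$
\lambda_\alpha:=2\ell\ell'+n(\ell+\ell')\,.
$$
We write $f_\alpha$ for the component of $f$ in $\mathcal H^\alpha$. Given $M>1$, split $\mathbf N^2$ into a cone and its two edges,
$$
\mathcal V:=\{(\ell,\ell'):\ \ell/M<\ell'<M\ell\}\,,\qquad \mathcal E:=\mathbf N^2\setminus\mathcal V\,,
$$
with orthogonal projections $\pi_{\mathcal V}$ and $\pi_{\mathcal E}$. For $r,\rho\ge0$, the non-isotropic and the mixed Sobolev norms are
$$
\|f\|_{W^r}^2:=\sum_\alpha(1+\lambda_\alpha)^r\|f_\alpha\|_{L^2}^2\,,\qquad
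\|f\|_{\mathcal X^{(r,\rho)}_M}^2:=\|\pi_{\mathcal V}f\|_{W^r}^2+\|\pi_{\mathcal E}f\|_{W^\rho}^2\,.
$$

\begin{theorem}\label{strichartz}
Let $n\ge1$, $M>1$ and $s>2n/(n+1)$, and let $I$ be a bounded interval. There is a constant $C=C(n,s,I,M)$ such that, whenever $p\ge2$ and $q<\infty$ satisfy
\begin{equation}\label{admissible}
\frac2p+\frac Qq=\frac Q2\,,
\end{equation}
every solution of \eqref{schreq} obeys
\begin{equation}\label{Strichartz}
\|v\|_{L^p(I,L^q(S^{2n+1}))}\le C\,\|v_0\|_{\mathcal X^{(s/p,2/p)}_M}\,.
\end{equation}
\end{theorem}

For $n>1$ this is \cite[Theorem 1.1]{CP}. For $n=1$ that theorem assumes $s\ge4/3$, while here $s>1$ is enough.

The proof in \cite{CP}, which is the only previous one known to us, establishes a dispersive estimate on frequency-dependent time intervals. It uses a uniform expansion of Jacobi polynomials in Bessel functions, Poisson summation and a case analysis of the phase. The endpoint theorem of Keel and Tao \cite{KT} and a Littlewood--Paley inequality for $\mathcal L$ then give \eqref{Strichartz}.

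We do not estimate any kernel. Our starting point is that, for fixed $z$, the function $(t,\omega)\mapsto v(t,e^{i\omega}z)$ is a Fourier series in two variables, with frequencies $(\lambda_\alpha,\ell-\ell')$, and that
\begin{equation}\label{squares}
2\lambda_\alpha=(\ell+\ell'+n)^2-(\ell-\ell')^2-n^2\,.
\end{equation}
Its $L^4$ norm is therefore controlled by counting sums of two squares. The resulting bound and H\"older's inequality settle the cone $\mathcal V$. On the edges $\mathcal E$, the estimate \eqref{Strichartz} is just the critical Sobolev inequality, of which we include a short proof. Apart from the basic properties of the spaces $\mathcal H^\alpha$, the only result quoted in the proof is the divisor bound \eqref{r2}.

\medskip

The method has well-known ancestors. Estimating an $L^4$ norm by Parseval's identity and a lattice point count goes back to Zygmund \cite{Zyg} and, for the Schr\"odinger equation on tori, to Bourgain \cite{Bou}. Burq, G\'erard and Tzvetkov combined it with eigenfunction bounds for the Laplace--Beltrami operator on spheres \cite{BGT1}. On $S^2\times S^1$ they applied it in the time and circle variables jointly \cite{BGT2}. These are the closest models for Section~\ref{main}; we let the action $z\mapsto e^{i\omega}z$ play the part of the factor $S^1$. The quadratic form in \eqref{squares} is that of the hyperbolic Schr\"odinger equation on the two-torus, for which $L^4$ estimates are proved in \cite{GT,Wang}. In the subelliptic setting, Bahouri and Fischer \cite{BF} have recently proved an analogue of Zygmund's theorem for the spectral projections on the Heisenberg nilmanifold. We also point out that the introduction of \cite{CP} proposes Bourgain's approach as a possible way to intermediate estimates. What we show is that it yields the whole theorem.

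\medskip

Section~\ref{prelim} collects the facts we need on spherical harmonics and proves the Sobolev inequality. Section~\ref{main} contains the $L^4$ bound, from which Theorem~\ref{strichartz} is deduced in Section~\ref{proof}. Section~\ref{final}, which is not needed for the proof, discusses the two indices in \eqref{Strichartz}.

The sphere and the circle $\mathbf T=\mathbf R/2\pi\mathbf Z$ carry their invariant probability measures, the former being denoted by $\sigma$. This normalization affects only the constants. Constants may depend on $n$ and may change from line to line.

\section{Preliminary facts and notation}\label{prelim}

\subsection{\it Spherical harmonics}
References for this subsection, and for the eigenvalues $\lambda_\alpha$, are \cite{Fo1,Fo2,Ge} and \cite[Ch.~12]{Ru}. The elements of $\mathcal H^\alpha$ are the restrictions to the sphere of the harmonic polynomials that are homogeneous of degree $\ell$ in $z$ and $\ell'$ in $\bar z$. In particular,
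\begin{equation}\label{circle}
f_\alpha(e^{i\omega}z)=e^{im_\alpha\omega}f_\alpha(z)\,,\qquad m_\alpha:=\ell-\ell'\,.
\end{equation}
We put $\langle\alpha\rangle:=\ell+\ell'+1$. The space $\mathcal H^\alpha$ is invariant under $U(n+1)$ and has dimension
\begin{equation}\label{dimension}
d_\alpha=\frac{\ell+\ell'+n}{n}\binom{\ell+n-1}{n-1}\binom{\ell'+n-1}{n-1}
\le\langle\alpha\rangle\big[(\ell+1)(\ell'+1)\big]^{n-1}\,.
\end{equation}
If $\{Y_k\}$ is an orthonormal basis of $\mathcal H^\alpha$, the function $\sum_k|Y_k|^2$ does not depend on the basis. It is thus $U(n+1)$-invariant, hence constant, and equal to its integral $d_\alpha$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sup}
|f_\alpha(z)|^2\le d_\alpha\|f_\alpha\|_{L^2}^2\qquad\text{for all }z\in S^{2n+1}\,.
\end{equation}
We call $f$ a \emph{polynomial} if only finitely many $f_\alpha$ are non-zero.

\subsection{\it The non-isotropic Sobolev inequality}
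The next lemma is the classical embedding of Folland and Stein \cite{FS,Fo3}, on the sphere. We prove it by the frequency splitting of Chemin and Xu \cite{CX}; see also \cite{Rum}.

\begin{lemma}\label{sobolev}
Let $0<r\le1$ and define $q$ by $r=Q(\frac12-\frac1q)$. Then $\|f\|_{L^q}\le4\|f\|_{W^r}$ for every polynomial $f$.
\end{lemma}

\begin{proof}
Set $w_\alpha:=(\ell+1)(\ell'+1)\le1+\lambda_\alpha$. It suffices to show that $\|f\|_{L^q}\le4$ when $\sum_\alpha w_\alpha^r\|f_\alpha\|_{L^2}^2=1$. For $R>0$ let $P_Rf:=\sum_{w_\alpha\le R}f_\alpha$. We use \eqref{sup}, the Cauchy--Schwarz inequality and \eqref{dimension}, writing $a=\ell+1$ and $b=\ell'+1$. Since $n-r\ge0$, we get
\begin{align*}
|P_Rf(z)|^2\le\sum_{w_\alpha\le R}d_\alpha w_\alpha^{-r}
&\le\sum_{ab\le R}(a+b)(ab)^{n-1-r}
=2\sum_{b\ge1}b^{n-1-r}\sum_{a\le R/b}a^{n-r}\\
&\le2R^{n+1-r}\sum_{b\ge1}b^{-2}\le4R^{Q/q}\,.
\end{align*}
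Hence $|f(z)-P_Rf(z)|\ge|f(z)|/2$ for $0<R\le R(z):=(|f(z)|/4)^{2q/Q}$. By orthogonality and Fubini's theorem, and because $2qr/Q=q-2$,
$$
1=\int_0^\infty\|f-P_Rf\|_{L^2}^2\,rR^{r-1}\,dR
\ge\int_{S^{2n+1}}\frac{|f(z)|^2}{4}\,R(z)^r\,d\sigma(z)=4^{1-q}\|f\|_{L^q}^q\,.\qedhere
$$
\end{proof}

\section{The main estimate}\label{main}

The number of representations of an integer $k\ge1$ as a sum of two squares is at most four times the number of its divisors. Consequently, for every $\varepsilon>0$,
\begin{equation}\label{r2}
\#\{(x,y)\in\mathbf Z^2:\ x^2+y^2=k\}\le C_\varepsilon k^\varepsilon\,;
\end{equation}
see \cite[Theorems 278, 315 and 338]{HW}. For real $N\ge1$ let $\Lambda_N:=\{\alpha\in\mathbf N^2:\langle\alpha\rangle\le N\}$.

\begin{lemma}\label{count}
For all $\varepsilon>0$, $N\ge1$ and $(\tau,\mu)\in\mathbf Z^2$, the set
$$
A_{\tau,\mu}:=\{(\alpha,\beta)\in\Lambda_N\times\Lambda_N:\ \lambda_\alpha+\lambda_\beta=\tau\,,\ m_\alpha+m_\beta=\mu\}
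$$
has at most $C_\varepsilon N^{1+\varepsilon}$ elements.
\end{lemma}

\begin{proof}
Put $j_\alpha:=\ell+\ell'+n$, so that $\alpha$ is determined by $(j_\alpha,m_\alpha)$. There are at most $2N$ choices for $m_\alpha$. Each of them fixes $m_\beta=\mu-m_\alpha$ and, by \eqref{squares}, the value of
$$
j_\alpha^2+j_\beta^2=2\tau+m_\alpha^2+m_\beta^2+2n^2\,.
$$
The left-hand side lies between $1$ and $2(N+n)^2$. So \eqref{r2} leaves at most $C_\varepsilon N^\varepsilon$ choices for $(j_\alpha,j_\beta)$.
\end{proof}

Since the $\lambda_\alpha$ are integers, the group $e^{it\mathcal L}$ is $2\pi$-periodic and we may take $t\in\mathbf T$.

\begin{proposition}\label{L4}
Let $\varepsilon>0$, $N\ge1$ and $f=\sum_{\alpha\in\Lambda_N}f_\alpha$. Then
$$
\|e^{it\mathcal L}f\|_{L^4(\mathbf T\times S^{2n+1})}\le C_\varepsilon N^{n/2+\varepsilon}\|f\|_{L^2}\,.
$$
\end{proposition}

\begin{proof}
Let $u(t)=e^{it\mathcal L}f$ and $G(z):=\sum_\alpha|f_\alpha(z)|^2$. By \eqref{circle},
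$$
u(t,e^{i\omega}z)^2=\sum_{(\tau,\mu)\in\mathbf Z^2}e^{i(\tau t+\mu\omega)}\sum_{(\alpha,\beta)\in A_{\tau,\mu}}f_\alpha(z)f_\beta(z)\,.
$$
For fixed $z$, Parseval's identity, the Cauchy--Schwarz inequality and Lemma~\ref{count} give
\begin{equation}\label{pointwise}
\int_{\mathbf T^2}|u(t,e^{i\omega}z)|^4\,dt\,d\omega
=\sum_{\tau,\mu}\Big|\sum_{(\alpha,\beta)\in A_{\tau,\mu}}f_\alpha(z)f_\beta(z)\Big|^2
\le C_\varepsilon N^{1+\varepsilon}G(z)^2\,.
\end{equation}
Now integrate in $z$. As $\sigma$ is invariant under $z\mapsto e^{i\omega}z$, the left-hand side becomes $\|u\|_{L^4(\mathbf T\times S^{2n+1})}^4$. On $\Lambda_N$ we have $d_\alpha\le N^{2n-1}$ by \eqref{dimension}, so $G\le N^{2n-1}\|f\|_{L^2}^2$ by \eqref{sup}. Moreover $\int G\,d\sigma=\|f\|_{L^2}^2$. Therefore
$$
\|u\|_{L^4(\mathbf T\times S^{2n+1})}^4\le C_\varepsilon N^{1+\varepsilon}N^{2n-1}\|f\|_{L^2}^4\,.\qedhere
$$
\end{proof}

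\section{The Strichartz estimate}\label{proof}

\subsection*{Proof of Theorem \ref{strichartz}}
The case $(p,q)=(\infty,2)$ is the conservation of the $L^2$ norm, so let $2\le p<\infty$. By periodicity we may replace $I$ by $\mathbf T$, at the cost of a factor $(|I|+2\pi)^{1/2}$, and we write $L^pL^q$ for $L^p(\mathbf T,L^q(S^{2n+1}))$. By density we may assume that $v_0$ is a polynomial. We estimate the evolutions of $\pi_{\mathcal E}v_0$ and $\pi_{\mathcal V}v_0$ separately.

\medskip\noindent
{\bf Step 1. The edges.} By \eqref{admissible}, Lemma~\ref{sobolev} applies with $r=2/p$. Since $e^{it\mathcal L}$ preserves the $W^r$ norm,
\begin{equation}\label{edges}
\|e^{it\mathcal L}\pi_{\mathcal E}v_0\|_{L^pL^q}\le4\|\pi_{\mathcal E}v_0\|_{W^{2/p}}\,.
\end{equation}

\medskip\noindent
{\bf Step 2. Bounded frequencies.} Choose $\varepsilon>0$ so that $s':=(2n+4\varepsilon)/(n+1)<s$, and set
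$$
\theta:=\frac4{(n+1)p}\in(0,1]\,.
$$
Condition \eqref{admissible} says that $\frac1q=\frac{1-\theta}2+\frac\theta4$. Let $f$ be as in Proposition~\ref{L4}. H\"older's inequality on the sphere gives
$$
\|e^{it\mathcal L}f\|_{L^q}\le\|f\|_{L^2}^{1-\theta}\,\|e^{it\mathcal L}f\|_{L^4}^\theta\,.
$$
Since $p\theta\le4$ and $\theta(n/2+\varepsilon)=s'/p$, H\"older's inequality on $\mathbf T$ and Proposition~\ref{L4} yield
\begin{equation}\label{block}
\|e^{it\mathcal L}f\|_{L^pL^q}\le\|f\|_{L^2}^{1-\theta}\,\|e^{it\mathcal L}f\|_{L^4(\mathbf T\times S^{2n+1})}^\theta
\le C\,N^{s'/p}\|f\|_{L^2}\,,
\end{equation}
with $C=\max(1,C_\varepsilon)$.

\medskip\noindent
{\bf Step 3. The cone.} On $\mathcal V$ we have $\ell^2+\ell'^2\le2M\ell\ell'$. Hence $(\ell+\ell')^2\le(M+1)\lambda_\alpha$, and so
\begin{equation}\label{elliptic}
\langle\alpha\rangle^2\le2(M+1)(1+\lambda_\alpha)\qquad\text{for }\alpha\in\mathcal V\,.
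\end{equation}
Write $\pi_{\mathcal V}v_0=\sum_{k\ge1}g_k$, where $g_k$ collects the components with $2^{p(k-1)}\le\langle\alpha\rangle<2^{pk}$. (The ratio $2^p$ serves only to keep the constant independent of $p$.) By \eqref{elliptic},
$$
\|g_k\|_{L^2}\le(2M+2)^{s/4}\,2^{-(k-1)s}\|\pi_{\mathcal V}v_0\|_{W^{s/p}}\,.
$$
The triangle inequality and \eqref{block}, with $N=2^{pk}$, now give
$$
\|e^{it\mathcal L}\pi_{\mathcal V}v_0\|_{L^pL^q}\le C\sum_{k\ge1}2^{ks'}\|g_k\|_{L^2}
\le C\sum_{k\ge1}2^{-k(s-s')}\|\pi_{\mathcal V}v_0\|_{W^{s/p}}\,.
$$
The series converges, and adding \eqref{edges} proves \eqref{Strichartz}. \qed

\section{Final remarks}\label{final}

\subsection{\it Discussion of optimality}
Nothing is lost in Step 1: the second index $2/p$ in \eqref{Strichartz} cannot be lowered. The reason is the absence of dispersion observed in \cite{BGX,GG}. For $k\ge1$ take
$$
v_0(z)=\sum_{\ell=0}^kd_{(\ell,0)}z_1^\ell\,,\qquad D:=\sum_{\ell=0}^kd_{(\ell,0)}=\binom{k+n+1}{n+1}\,.
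$$
This datum has spectrum in $\mathcal E$, and $v(t,z)=v_0(e^{int}z)$. Since $\|z_1^\ell\|_{L^2}^2=1/d_{(\ell,0)}$, we have
$$
\|v_0\|_{\mathcal X_M^{(r,\rho)}}\le(1+nk)^{\rho/2}D^{1/2}\,.
$$
On the other hand, $|v_0|\ge D/2$ where $|1-z_1|\le1/(2k)$. This set has measure at least $ck^{-(n+1)}$ with $c>0$; see \cite[Proposition 5.1.4]{Ru}. So $\|v(t)\|_{L^q}\ge c'Dk^{-(n+1)/q}$ for all $t$, with $c'>0$. Letting $k\to\infty$, we see that \eqref{Strichartz} can hold with $\mathcal X_M^{(r,\rho)}$ on the right only if $\rho\ge Q(\frac12-\frac1q)=2/p$. In particular, for $p<\infty$ and $s<2$ the mixed space cannot be replaced by $W^{s/p}$, a possibility considered in \cite[\S6.1]{CP}.

\subsection{\it A smaller index on the cone}
If one is willing to quote a deeper result, Theorem~\ref{strichartz} holds for all $s>1$ in every dimension. Let $q_0:=2(n+1)/n\le4$. Sogge's theorem \cite{So} states that a spherical harmonic $h$ of degree $k$ on $S^{2n+1}$ satisfies
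$$
\|h\|_{L^{q_0}}\le C(1+k)^{n/Q}\|h\|_{L^2}\,.
$$
We keep the notation of the proof of Proposition~\ref{L4}. The frequencies $(\lambda_\alpha,m_\alpha)$ are distinct by \eqref{squares}, so the $L^2(\mathbf T^2)$ norm of $u(t,e^{i\omega}z)$ equals $G(z)^{1/2}$. By \eqref{pointwise} and H\"older's inequality, its $L^{q_0}(\mathbf T^2)$ norm is at most $C_\varepsilon N^{1/Q+\varepsilon}G(z)^{1/2}$. Integrating in $z$, and using Minkowski's inequality and Sogge's bound, we find
$$
\|u\|_{L^{q_0}(\mathbf T\times S^{2n+1})}\le C_\varepsilon N^{1/Q+\varepsilon}\Big(\sum_\alpha\|f_\alpha\|_{L^{q_0}}^2\Big)^{1/2}
\le C_\varepsilon N^{1/2+\varepsilon}\|f\|_{L^2}\,.
$$
Step 2, with $q_0$ in place of $4$ and $\theta=2/p$, then gives \eqref{block} with $s'=1+2\varepsilon$. Steps 1 and 3 are unchanged. We do not claim that the condition $s>1$ is optimal.

\begin{thebibliography}{BGT2}

\bibitem[BF]{BF} H. Bahouri and V. Fischer, \emph{Restriction problems on the three-dimensional Heisenberg nilmanifold}, arXiv:2605.29781.

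\bibitem[BGX]{BGX} H. Bahouri, P. G\'erard and C.-J. Xu, \emph{Espaces de Besov et estimations de Strichartz g\'en\'eralis\'ees sur le groupe de Heisenberg}, J. Anal. Math. \textbf{82} (2000), 93--118.

\bibitem[Bo]{Bou} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem[BGT1]{BGT1} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. \textbf{126} (2004), 569--605.

\bibitem[BGT2]{BGT2} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Multilinear eigenfunction estimates and global existence for the three dimensional nonlinear Schr\"odinger equations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 255--301.

\bibitem[CP]{CP} V. Casarino and M. M. Peloso, \emph{Strichartz estimates for the Schr\"odinger equation for the sublaplacian on complex spheres}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2631--2664. Numbering refers to arXiv:1210.4295.

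\bibitem[CX]{CX} J.-Y. Chemin and C.-J. Xu, \emph{Inclusions de Sobolev en calcul de Weyl--H\"ormander et champs de vecteurs sous-elliptiques}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 719--751.

\bibitem[Fo1]{Fo1} G. B. Folland, \emph{The tangential Cauchy--Riemann complex on spheres}, Trans. Amer. Math. Soc. \textbf{171} (1972), 83--133.

\bibitem[Fo2]{Fo2} G. B. Folland, \emph{Spherical harmonic expansion of the Poisson--Szeg\H o kernel for the ball}, Proc. Amer. Math. Soc. \textbf{47} (1975), 401--408.

\bibitem[Fo3]{Fo3} G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. \textbf{13} (1975), 161--207.

\bibitem[FS]{FS} G. B. Folland and E. M. Stein, \emph{Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group}, Comm. Pure Appl. Math. \textbf{27} (1974), 429--522.

\bibitem[Ge]{Ge} D. Geller, \emph{The Laplacian and the Kohn Laplacian for the sphere}, J. Differential Geom. \textbf{15} (1980), 417--435.

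\bibitem[GG]{GG} P. G\'erard and S. Grellier, \emph{The cubic Szeg\H o equation}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{43} (2010), 761--810.

\bibitem[GT]{GT} N. Godet and N. Tzvetkov, \emph{Strichartz estimates for the periodic non-elliptic Schr\"odinger equation}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 955--958.

\bibitem[HW]{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem[KT]{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem[Rud]{Ru} W. Rudin, \emph{Function Theory in the Unit Ball of $\mathbf C^n$}, Springer, 1980.

\bibitem[Rum]{Rum} M. Rumin, \emph{Spectral density and Sobolev inequalities for pure and mixed states}, Geom. Funct. Anal. \textbf{20} (2010), 817--844.

\bibitem[So]{So} C. D. Sogge, \emph{Oscillatory integrals and spherical harmonics}, Duke Math. J. \textbf{53} (1986), 43--65.

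\bibitem[Wa]{Wang} Y. Wang, \emph{Periodic cubic hyperbolic Schr\"odinger equation on $\mathbf T^2$}, arXiv:1205.5205.

\bibitem[Zy]{Zyg} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
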